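\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, tikz}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\WL}{\operatorname{WL}}
\newcommand{\WR}{\operatorname{WR}}
\newcommand{\Wie}{\operatorname{W}}
\numberwithin{equation}{section}

\title[Wieland gyration in a triangle stabilizes]{A short proof that Wieland gyration in a triangle stabilizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beil, Fischer and Nadeau showed that a triangular fully packed loop configuration (TFPL) of size $N$ no longer changes after $2N-1$ applications of left-Wieland gyration. Their proof goes through a classification of the stable TFPLs and a case analysis of cells. We give a direct proof, which consists of one observation: the leftmost change made by the gyration moves to the right at every step. The argument uses neither the degree conditions nor the condition on paths in the definition of a TFPL, so the theorem holds without them. We also give a short proof of the characterization of stable TFPLs.
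\end{abstract}

\maketitle

\section*{Introduction}

Triangular fully packed loop configurations (TFPLs) originate in~\cite{CKLN}, where they serve to count fully packed loops on a square whose link pattern has many nested arches. For suitable boundary conditions they are counted by Littlewood--Richardson coefficients, see~\cite{Nadeau2,TFPL}.

Gyration is the operation with which Wieland~\cite{Wieland} proved that rotating a link pattern does not change the number of fully packed loops that have it. It was applied to TFPLs in~\cite{Nadeau1}. Beil, Fischer and Nadeau~\cite{BFN} then turned it into two maps $\WL$ and $\WR$ on TFPLs, \emph{left-} and \emph{right-Wieland gyration}, which the journal version of their paper calls Wieland drift. Their main theorem says that $\WL^{2N-1}(f)$ is \emph{stable}, that is, fixed by $\WL$, for every TFPL $f$ of size $N$. They also showed that a TFPL is stable exactly when it avoids certain vertical edges, the \emph{drifters}. Both results enter Beil's enumeration of TFPLs of excess~$2$ in~\cite{Beil}.

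The only earlier proof of the main theorem that we know of is the one in~\cite{BFN}. It lists the $16$ odd and $16$ even types of cells and determines which cells and pairs of cells occur in the absence of drifters. From this it deduces that TFPLs without drifters are stable and that the drifters leave the triangle column by column.
\medskip

The contribution of this article is a proof that needs neither drifters nor a list of cells. We compare two consecutive iterates and show in Proposition~\ref{Prop:Front} that the leftmost column in which they differ moves to the right. All that this requires of Wieland's local rule is that it either keeps or complements a cell, and that it complements whenever the two vertical sides differ. The bound $2N-1$ follows at once. Since the degree and path conditions play no role, Theorem~\ref{Thm:Main} holds for all sets of edges with the prescribed external edges. The characterization of stable TFPLs is proved separately as Theorem~\ref{Thm:Stable}.

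Both the sweep from left to right and the pairing of each odd cell with its right neighbour are taken from~\cite{BFN}. Our induction is in the spirit of Robert's theorem~\cite{Robert} that a Boolean network without cyclic dependencies reaches a fixed point. That theorem does not apply here, because the new state of the edge between two paired cells can depend on its old state. The point of Proposition~\ref{Prop:Front} is that this dependence causes no delay.
\medskip

Section~\ref{Sec:Def} fixes the notation. In Section~\ref{Sec:Wieland} we recall the gyration and state Theorem~\ref{Thm:Main}. Section~\ref{Sec:Stable} contains the proofs of both theorems, which rely on no outside result. The proof of Theorem~\ref{Thm:Main} for $\WL$, in Section~\ref{Sub:Eventually}, can be read immediately after rules (A) and (B) of Section~\ref{Sec:Wieland}.

%%%%%%%%%%%%%%%%
\section{Definitions and notation}
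\label{Sec:Def}
%%%%%%%%%%%%%%%%

We follow the conventions of~\cite{BFN}, written in coordinates.

\subsection{The triangle and its cells}

\begin{Def}[The graph $G^N$]
For $N\geq 1$, the graph $G^N$ is the part of the square grid induced by the vertices $(x,y)$ with $0\leq y\leq N-1$ and $y+1\leq x\leq 2N+1-y$, with an additional vertical \emph{external} edge hanging from each vertex $(x,0)$.
\end{Def}

The left ends $L_i=(i,i-1)$ of the rows form the set $\mathcal L^N$, and the right ends $R_i=(N+1+i,N-i)$ form the set $\mathcal R^N$, where $1\leq i\leq N$. Each of these vertices meets two edges of $G^N$, a horizontal one and a vertical one going down. A vertex $(x,y)$ is \emph{odd} or \emph{even} according to the parity of $x+y$, so all $L_i$ and $R_i$ are odd. By \emph{column $x$} we mean the set of the vertical edges with abscissa $x$ and the horizontal edges whose left endpoint has abscissa $x$.

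The unit square below a horizontal edge is a \emph{cell}. The cells of the lowest row have no bottom side and are called \emph{external}. A cell is \emph{odd} or \emph{even} according to the parity of its top left corner. Each row of cells begins with an odd cell and ends with an even one. It therefore splits into \emph{dominoes} $(o,e)$, made of an odd cell $o$ and the even cell $e$ to its right; see Figure~\ref{Fig:Domino}. The common side of $o$ and $e$ is the \emph{middle edge} of the domino.

The even cells partition the edges not incident to $\mathcal L^N$, and the odd cells partition the edges not incident to $\mathcal R^N$.

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[scale=.75]
\foreach \x/\y in {1/0,3/0,5/0,2/1,4/1,3/2}
  {\fill[gray!25] (\x,\y) rectangle ++(1,-1);}
\draw (1,0)--(7,0) (2,1)--(6,1) (3,2)--(5,2);
\foreach \x/\y in {1/0,2/1,3/2,4/2,5/2,6/1,7/0}
  {\draw (\x,\y)--(\x,-1); \node at (\x,-1.35) {\scriptsize $\x$};}
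\node[above left] at (1,0) {$L_1$};
\node[above left] at (2,1) {$L_2$};
\node[above left] at (3,2) {$L_3$};
\node[above right] at (5,2) {$R_1$};
\node[above right] at (6,1) {$R_2$};
\node[above right] at (7,0) {$R_3$};
\begin{scope}[xshift=10cm,yshift=-.2cm]
\fill[gray!25] (0,0) rectangle (1.8,1.8);
\draw (0,0) rectangle (3.6,1.8);
\draw[very thick] (1.8,0)--(1.8,1.8);
\node at (.9,.9) {$o$};
\node at (2.8,.9) {$e$};
\node at (2.02,1.35) {$s$};
\node at (0,-.4) {\scriptsize $x-1$};
\node at (1.8,-.4) {\scriptsize $x$};
\node at (3.6,-.4) {\scriptsize $x+1$};
\end{scope}
\end{tikzpicture}
\caption{The graph $G^3$ with its odd cells shaded, and a domino whose middle edge $s$ lies in column $x$.}
\label{Fig:Domino}
\end{figure}

\subsection{Configurations and TFPLs}

A \emph{configuration} $f$ of size $N$ gives each edge $a$ of $G^N$ a \emph{state} $f(a)$, either $1$ (\emph{occupied}) or $0$ (\emph{vacant}). The only requirement is that the external edge at $(x,0)$ is occupied exactly when $x$ is even. Degrees and paths in $f$ refer to the occupied edges.

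\begin{Def}[\cite{TFPL,BFN}]\label{Def:TFPL}
A configuration is a \emph{TFPL} if
\begin{enumerate}
\item[(i)] the vertices in $\mathcal L^N\cup\mathcal R^N$ have degree at most $1$,
\item[(ii)] the remaining vertices have degree $2$, and
\item[(iii)] no path joins two vertices of $\mathcal L^N$ or two vertices of $\mathcal R^N$.
\end{enumerate}
\end{Def}

The \emph{pattern} $f(c)=(\ell,t,b,r)$ of a cell $c$ lists the states of its left, top, bottom and right sides. For an external cell the entry $b$ is omitted, and we always have $\ell\neq r$.

%%%%%%%%%%%%%%%%
\section{Wieland gyration in the triangle}
\label{Sec:Wieland}
%%%%%%%%%%%%%%%%

Wieland's local rule $\Wie$ fixes the two patterns $(1,0,0,1)$ and $(0,1,1,0)$. It \emph{complements} every other pattern, that is, it exchanges $0$ and $1$ in all entries. Thus $\Wie$ is an involution, it commutes with reflections, and
\begin{equation}\label{Eq:Rule}
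\text{$\Wie$ fixes or complements each pattern, and complements it if $\ell\neq r$.}
\end{equation}

For TFPLs, the following is the map $\WL$ of~\cite[Definition 2.1]{BFN}.

\begin{Def}[Left-Wieland gyration]
Let $f$ be a configuration.
\begin{enumerate}
\item Add a vertex $L_i'$ to the left of each $L_i$. The edge $L_i'L_i$ is occupied exactly when $L_i$ has positive degree in $f$, and the edge below $L_i'$ is vacant.
\item Apply $\Wie$ to the pattern of every odd cell of $G^N$.
\item Remove $\mathcal R^N$ together with the edges that meet it.
\end{enumerate}
The translate of the result by $(1,0)$ is denoted by $\WL(f)$.
\end{Def}

The translation carries $L_i'$ to $L_i$, and the odd cell of each domino to its even cell. Hence $f'=\WL(f)$ is described by two rules.
\begin{enumerate}
\item[(A)] For every domino $(o,e)$ we have $f'(e)=\Wie(f(o))$.
\item[(B)] In $f'$ the vertical edge at $L_i$ is vacant, and the horizontal edge at $L_i$ is occupied exactly when $L_i$ has positive degree in $f$. In particular, if the vertical edge at $L_i$ is vacant in $f$, then both edges at $L_i$ keep their states.
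\end{enumerate}
The external odd cells are complemented and the external edge at $L_1$ stays vacant. So $f'$ is again a configuration, and $\WL$ can be iterated.

The next statement is part of~\cite[Proposition 2.2]{BFN}, and its proof is the path argument of Wieland~\cite{Wieland}. No later proof uses it. We include it so that the reader can check that the iterates of a TFPL are TFPLs.

\begin{Prop}\label{Prop:Image}
If $f$ is a TFPL, then so is $\WL(f)$.
\end{Prop}

\begin{proof}
A corner that meets $d$ occupied sides of a cell meets $2-d$ of them after $\Wie$ is applied. Moreover, $\Wie$ does not affect whether two corners with $d=1$ are joined within the cell. Indeed, a cell with two such corners is not external, and unless its pattern is fixed, they cut its boundary into an occupied and a vacant arc, which $\Wie$ exchanges.

Let $g$ be $\WL(f)$ before the translation. Its rows end at the $L_i'$ and at the left neighbours $S_i$ of the $R_i$. The $L_i$ and $S_i$ each lie in one odd cell, and the other vertices of $G^N$ outside $\mathcal R^N$ lie in two. The latter have degree $4-2=2$ in $g$. If $L_i$ has degree $d\leq 1$ in $f$, then in $g$ the vertex $L_i'$ has degree $d$ and $L_i$ has degree $(2-d)+d=2$. If $k$ occupied edges of $f$ join $S_i$ to $\mathcal R^N$, then $S_i$ has degree $2-(2-k)=k$ in $g$, and $k\leq 1$ by (iii). This proves (i) and (ii).

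Suppose that a path of $g$ joins $L_i'$ to $L_j'$, or $S_i$ to $S_j$, with $i\neq j$. Each of its maximal pieces within one odd cell joins two corners with $d=1$. Hence $f$ connects $L_i$ to $L_j$, or $S_i$ to $S_j$. In the second case $S_i$ and $S_j$ have neighbours in $\mathcal R^N$ in $f$, and these are distinct by (i). Both cases contradict (iii) for $f$.
\end{proof}

{\noindent\bf Right-Wieland gyration.} The reflection $\rho\colon(x,y)\mapsto(2N+2-x,y)$ maps configurations to configurations and TFPLs to TFPLs. It preserves the parity of vertices and maps dominoes to dominoes, exchanging odd and even cells. Right-Wieland gyration is the mirror image $\WR=\rho\circ\WL\circ\rho$ of $\WL$.
\medskip

A configuration $f$ is \emph{stable} if $\WL(f)=f$. Restricted to TFPLs, the following is~\cite[Theorem 3]{BFN}. Figure~\ref{Fig:Example} shows a small example.

\begin{Thm}\label{Thm:Main}
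For every configuration $f$ of size $N$, and in particular for every TFPL of size $N$, the configuration $\WL^{2N-1}(f)$ is stable. Thus
\[
\WL^m(f)=\WL^{2N-1}(f)\qquad\text{for all } m\geq 2N-1.
\]
Both assertions remain true with $\WR$ in place of $\WL$.
\end{Thm}

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[scale=.65]
\foreach \k in {0,6.5,13}{
\begin{scope}[xshift=\k cm]
\draw[gray!60] (1,0)--(5,0) (2,1)--(4,1) (1,0)--(1,-.6) (2,1)--(2,-.6)
  (3,1)--(3,-.6) (4,1)--(4,-.6) (5,0)--(5,-.6);
\foreach \x in {1,...,5}{\node at (\x,-1) {\scriptsize $\x$};}
\end{scope}}
\draw[line width=1.6pt] (2,1)--(2,-.6) (4,1)--(3,1)--(3,0)--(4,0)--(4,-.6);
\begin{scope}[xshift=6.5cm]
\draw[line width=1.6pt] (2,1)--(3,1)--(3,0)--(2,0)--(2,-.6) (4,1)--(4,-.6);
\end{scope}
\begin{scope}[xshift=13cm]
\draw[line width=1.6pt] (2,1)--(3,1)--(3,0)--(2,0)--(2,-.6) (5,0)--(4,0)--(4,-.6);
\end{scope}
\draw[->] (5.6,.3)--(6.9,.3) node[midway,above] {\small $\WL$};
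\draw[->] (12.1,.3)--(13.4,.3) node[midway,above] {\small $\WL$};
\end{tikzpicture}
\caption{Iterates of a TFPL of size $2$. The leftmost change lies in column $2$ at the first step and in column $4$ at the second. The third TFPL is stable.}
\label{Fig:Example}
\end{figure}

%%%%%%%%%%%%%%%%
\section{Stable configurations}
\label{Sec:Stable}
%%%%%%%%%%%%%%%%

\begin{Def}[\cite{BFN}]
A \emph{drifter} is an occupied vertical edge whose upper endpoint is odd.
\end{Def}

The possible positions of drifters are therefore the left and right sides of the dominoes. Besides Theorem~\ref{Thm:Main}, we reprove~\cite[Theorem 4]{BFN}:

\begin{Thm}\label{Thm:Stable}
The stable TFPLs are exactly the TFPLs without drifters.
\end{Thm}

\subsection{Characterization of stable configurations}

\begin{Prop}\label{Prop:Fixed}
A configuration $f$ is stable if and only if it has no drifter and $f(e)=\Wie(f(o))$ for every domino $(o,e)$. Consequently, $f$ is stable if and only if $\WR(f)=f$.
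\end{Prop}

\begin{proof}
The two conditions imply stability by (A) and (B). Conversely, let $f$ be stable. Then $f(e)=\Wie(f(o))$ by (A). By~\eqref{Eq:Rule}, the vertical sides of $o$ have equal states exactly when those of $e$ do. As $o$ and $e$ share the middle edge, the left and right sides of the domino have the same state. This state is thus constant along each row of dominoes, and it is $0$ at the left end by (B). So $f$ has no drifter.

Since $\Wie$ is an involution commuting with reflections, $f$ satisfies the two conditions exactly when $\rho(f)$ does. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Stable}]
By Proposition~\ref{Prop:Fixed}, it remains to show that a TFPL $f$ without drifters satisfies $f(e)=\Wie(f(o))$ for every domino. Let $s$ be the middle edge. The left and right sides of the domino are vacant, and so are the vertical edges directly above and below $s$ where they exist, since all of these have odd upper endpoints. The endpoints of $s$ lie outside $\mathcal L^N\cup\mathcal R^N$. By (ii), each of them therefore meets exactly $2-f(s)$ occupied horizontal edges.

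If $f(s)=0$, this gives $f(o)=f(e)=(0,1,1,0)$. If $f(s)=1$, it gives $f(o)=(0,t,b,1)$ and $f(e)=(1,1-t,1-b,0)$ for some $t$ and $b$. In the lowest row only the second case occurs, with the bottom entries omitted. In both cases $f(e)=\Wie(f(o))$.
\end{proof}

\subsection{Every configuration is eventually stable}
\label{Sub:Eventually}

The following proposition depends only on \eqref{Eq:Rule}, (A) and (B).

\begin{Prop}\label{Prop:Front}
Let $f$ be a configuration, $f'=\WL(f)$ and $f''=\WL(f')$. If $f$ and $f'$ agree in the columns $1,\dots,n$, then $f'$ and $f''$ agree in the columns $1,\dots,n+1$.
\end{Prop}

\begin{proof}
By (B), $f'$ and $f''$ agree on the edges at $\mathcal L^N$. Every other edge is a side of the even cell of a domino $(o,e)$, and by (A),
\[
f'(e)=\Wie(f(o)),\qquad f''(e)=\Wie(f'(o)).
\]
Let the middle edge $s$ lie in column $x$. If $x\geq n+2$, then no side of $e$ lies in the columns $1,\dots,n+1$, so assume $x\leq n+1$. The sides of $o$ other than $s$ lie in column $x-1\leq n$, so $f$ and $f'$ agree on them. If also $f(s)=f'(s)$, then $f'(e)=f''(e)$ and we are done.

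Suppose that $f(s)\neq f'(s)$, which forces $x=n+1$. Let $\ell$ be the common left entry of $f(o)$ and $f'(o)$. Since $s$ is the left side of $e$, the state $f'(s)$ is the left entry of $\Wie(f(o))$. If $\Wie$ fixed $f(o)$, then \eqref{Eq:Rule} would give $f(s)=\ell=f'(s)$. So $\Wie$ complements $f(o)$, and $f'(s)=1-\ell$. But then the left and right entries of $f'(o)$ differ, and $\Wie$ complements $f'(o)$ as well. Hence $f'(e)$ and $f''(e)$, like $f(o)$ and $f'(o)$, differ only in their right entry. The right side of $e$ lies in column $n+2$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Column $1$ consists of the two edges at $L_1$, and the vertical one is a vacant external edge. So $f$ and $\WL(f)$ agree in column $1$ by (B). By Proposition~\ref{Prop:Front} and induction, $\WL^m(f)$ and $\WL^{m+1}(f)$ agree in the columns $1,\dots,m+1$. For $m=2N-1$ this leaves only column $2N+1$, which consists of one external edge, vacant in every configuration. Hence $\WL^{2N}(f)=\WL^{2N-1}(f)$.

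Applying this to $\rho(f)$ shows that $\WR^{2N-1}(f)$ is fixed by $\WR$. By Proposition~\ref{Prop:Fixed} it is fixed by $\WL$ too.
\end{proof}

\begin{Rem}
The proof in~\cite{BFN} also shows that $2N+1-n$ steps suffice for a TFPL $f$ whose leftmost drifter lies in column $n$. This refinement follows in the same way. For a domino whose middle edge lies in a column $x\leq n-1$, the computation in the proof of Theorem~\ref{Thm:Stable} shows that $\Wie(f(o))$ is $f(e)$ with its right entry replaced by $0$. Together with {\rm (B)}, this shows that $f$ and $\WL(f)$ agree in the columns $1,\dots,n-1$, and the induction can start from there.
\end{Rem}

\end{document}
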